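\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\cores}{cores}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Kbar}{\overline{K}}

\title[The Hasse principle and everywhere good reduction]{On the Hasse principle for varieties with everywhere good reduction over fields with one real place}
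\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the quintic field of discriminant $1609$. Like $\Q$, it has exactly one real place, and its ring of integers $\CO_K$ has trivial
fundamental group, Picard group and Brauer group. We construct a smooth projective $\CO_K$-scheme, with rationally connected generic fibre, which has
points over every completion of $K$ but no point over $K$. We obtain the same conclusion for infinitely many fields with one real place in each odd
degree at least $17$. The corresponding problem over $\Z$ remains open.
\end{abstract}

\maketitle

\section{\bf Introduction}

Smooth proper schemes over $\Z$ are subject to severe constraints, the best known of which is due to Fontaine~\cite{fon85} and Abrashkin~\cite{abr85}.

\begin{thm}\label{thm:fontaine} Every abelian scheme over $\Z$ is zero.
\end{thm}

Further results of this kind concern Hodge numbers~\cite{fon93}, surfaces~\cite{bmp26, sch23} and hypersurfaces~\cite{che26}.
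Poonen~\cite{poo09} asked whether every non-empty smooth proper $\Z$-scheme has a section. Buzzard answered that the quadric attached to the
$E_8$ lattice has none, as it has no real point. Since that obstruction is local, it leaves the following question, which makes sense over any number
field $K$, with ring of integers $\CO_K$.

\begin{quest}\rm\label{quest:hasse} Let $X$ be a smooth projective $\CO_K$-scheme with geometrically connected fibres. If $X$ has a point
over every completion of $K$, does it have a point over $K$?
\end{quest}

The answer is negative if $\CO_K$ carries an abelian scheme with non-trivial Tate--Shafarevich group. Over $\Z$, this is excluded by Theorem~\ref{thm:fontaine}.
For rationally connected varieties, the usual source of counterexamples is the Brauer--Manin obstruction, and it is usually built from field extensions
and division algebras over the ground field. But $\Z$ has no non-trivial \'etale covers, and no non-trivial Azumaya algebras. In particular, the Galois
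group acts trivially on the Picard group, so that only transcendental Brauer classes can give an obstruction. One might therefore expect a positive
answer for rationally connected varieties over every ring $\CO_K$ which shares these properties. In this paper, we show that this is not the case
(Theorems~\ref{thm:1609} and~\ref{thm:family}).

\begin{theorem} Let $K = \Q(r)$, where $r(r^2-1)(r^2-2) = 1$. Then $K$ has exactly one real place, and the groups $\pi_1(\Spec \CO_K)$, $\Pic(\CO_K)$
and $\Br(\CO_K)$ are trivial. There is a smooth projective $\CO_K$-scheme $X$ such that:
\begin{enumerate}[(i)]
\item the geometric generic fibre of $X$ is rationally connected;
\item $X(K_v) \neq \emptyset$ for every place $v$ of $K$;
\item $X(K) = \emptyset$.
\end{enumerate}
For every odd $n \ge 17$, such a scheme also exists for infinitely many fields of degree $n$ with exactly one real place.
\end{theorem}

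The main step is to produce a smooth projective threefold over $\CO_K$, with an Azumaya algebra which is non-split at a real point. We start from a double
cover of $\PP^3$ branched along the determinant of a web of quadrics. The Brauer class on such a threefold goes back to Artin--Mumford~\cite{am72}.
Harari~\cite{har96} used classes of the same kind to obtain the first transcendental obstructions to the Hasse principle, without a good reduction requirement.
In our setting, the difficulty lies in the ten nodes of the threefold: blowing them up introduces bad reduction wherever their field of definition ramifies.
We choose a web with an action of $\mu_5$, with the same weights as in Godeaux's construction. On the quotient, only two nodes remain. Both are rational, and
they can be resolved simultaneously even at the primes where they meet. We then use the $E_8$ lattice to discard the real points at which the algebra
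splits. (For an earlier use of quadratic forms to discard real points, see~\cite{cps16}.)

We do {\it not} settle Question~\ref{quest:hasse} for $K = \Q$. Our web depends on a unit $r$ such that $r^2 - 1$ is also a unit, and $\Z$ contains no such element.

The paper is organised as follows. Section~\ref{sec:forms} contains three local lemmas on quadratic forms. In Section~\ref{sec:real}, we pass from a
Brauer class to a counterexample to the Hasse principle. We introduce the web in Section~\ref{sec:web}, and construct the threefold in Section~\ref{sec:threefold}.
Finally, Sections~\ref{sec:1609} and~\ref{sec:family} give the fields to which the construction applies.

\section{\bf Quaternary quadratic forms}\label{sec:forms}

For a quadratic form $Q$, we write $\det Q$ for the determinant of the polar form $Q(x+y) - Q(x) - Q(y)$. We say that $Q$ is {\it non-degenerate} if $\det Q$ is a unit.

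Let $Q$ be a quaternary form over a local ring $O$, whose polar form has rank at least $2$ over the residue field. Then $Q = h \perp q$, where $h$ and $q$ are
binary and $h$ is non-degenerate. After an \'etale extension, $h$ is hyperbolic, and
\begin{equation}\label{eq:split}
Q \simeq xy + AX^2 + BXY + CY^2.
\end{equation}
If $Q = \ell\ell'$ is a product of linear forms, then the orthogonal complement of any non-degenerate plane is the common kernel of $\ell$ and $\ell'$,
so that $A = B = C = 0$. Thus the ideal $(A,B,C)$ cuts out the subscheme on which $Q$ is, \'etale locally, a product of two linear forms. This subscheme is independent of
all choices, and we denote it by $Z(Q)$.

\begin{lem}\label{lem:cover} Let $O$ be a normal domain of characteristic zero, and $Q$ as in~\eqref{eq:split}. Let $b, c \in O$ be such that $b^2 - 4c$
equals $\det Q$ times the square of a unit. Then
$$O[z]/(z^2 + bz + c) \simeq O[z]/(z^2 + Bz + AC).$$
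\end{lem}

\begin{proof} We have $b^2 - 4c = w^2(B^2 - 4AC)$ for a unit $w$. The element $e = (b - wB)/2$ satisfies $e^2 - be + c - w^2AC = 0$, so it lies in $O$.
The isomorphism is $z \mapsto wz - e$.
\end{proof}

Let $L$ be a field of characteristic zero. A quaternary form $Q$ over $L$ whose determinant is a non-zero square is similar to the norm form of a unique quaternion
algebra. We denote the class of this algebra by $\alpha(Q) \in \Br(L)$. If $Q \simeq \langle d_0, d_1, d_2, d_3\rangle$, then $\alpha(Q) = (-d_0d_1, -d_0d_2)$.

\begin{lem}\label{lem:unram} Let $O$ be a complete discrete valuation ring, with fraction field $L$ of characteristic zero and residue field $\kappa$.
Let $Q$ be a quaternary form over $O$ whose polar form has rank at least $2$ over $\kappa$, and whose determinant is a non-zero square in $L$. Assume one of the following:
\begin{enumerate}[(i)]
\item the closed point does not lie in $Z(Q)$;
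\item the reduction of $Q$ is a product of two linear forms defined over $\kappa$.
\end{enumerate}
Then $\alpha(Q) \in \Br(O)$.
\end{lem}

\begin{proof} Write $Q = h \perp q$ as above. Then $h \simeq uN_E$, where $u$ is a unit and $N_E$ is the norm form of an \'etale quadratic $O$-algebra $E$.

In Case (i), the form $q$ is primitive, so it represents a unit $u'$. Over $L$, the forms $h$ and $q$ have the same discriminant, hence $q \simeq u'N_E$.
Therefore $\alpha(Q)$ is the class of the cyclic algebra $(E, -u'/u)$, which is Azumaya over $O$.

In Case (ii), the reduction of $h$ is isotropic. By Hensel's lemma, so is $h$. Hence $\alpha(Q) = 0$.
\end{proof}

\begin{lem}\label{lem:blowup} Let $M$ be smooth of relative dimension $4$ over a discrete valuation ring $R'$ with algebraically closed residue field.
Let $y_1, y_2, y_3, s$ be \'etale coordinates on $M$ which vanish at a point $p$ of the special fibre, and write $y = (y_1,y_2,y_3)$. Let $G$ be a
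non-degenerate quaternary form with coefficients in $\CO(M)$.
\begin{enumerate}[(i)]
\item The blow-up of the hypersurface $G(y, s) = 0$ along $y = s = 0$ is smooth over $R'$ at every point above $p$.
\item Let $\delta \neq 0$ lie in the maximal ideal of $R'$, and assume that the conic $G(y, 0) = 0$ is smooth when its coefficients are evaluated at $p$.
Blow up the hypersurface $G(y, s(s-\delta)) = 0$ along $y = s = 0$, and then along the strict transform of $y = s - \delta = 0$. The result is smooth over
$R'$ at every point above $p$.
\end{enumerate}
\end{lem}

\begin{proof} In both cases, the equation vanishes to order $2$ along the centre, on the generic and on the special fibre. So the blow-up is the hypersurface obtained
by dividing the pulled back equation by the square of the exceptional parameter, and it is flat over $R'$. The points above $p$ form a Cartier divisor in its
special fibre. Wherever this divisor is smooth, the special fibre is smooth too.

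In (i), the divisor is a smooth quadric, and we are done. In (ii), it is the cone $G(y,0) = 0$ in $\PP^3$, so only the vertex remains. The vertex lies in the
chart $y = sy'$, where the equation is $G(y', s - \delta) = 0$. The second centre is $y' = s - \delta = 0$, so we conclude by (i).
\end{proof}

\section{\bf Brauer classes and real points}\label{sec:real}

For a regular integral scheme $Y$, we write $\Br(Y) = H^2(Y, \Gm)$. We need the following two results.

\begin{thm}\label{thm:brauer} Let $Y$ be a regular integral noetherian scheme, with function field $L$.
\begin{enumerate}[(i)]
\item {\rm (\v{C}esnavi\v{c}ius~\cite{ces19})} The subgroup $\Br(Y)$ of $\Br(L)$ is the intersection of the groups $\Br(\CO_{Y,v})$, where $v$ runs over the points of codimension one.
\item {\rm (Gabber; see~\cite[\S 4.2]{cs21})} If $Y$ has an ample line bundle, then every element of $\Br(Y)$ is the class of an Azumaya algebra.
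\end{enumerate}
\end{thm}

From now on, $K$ is a number field with exactly one real place, and $R = \CO_K$. We view $K$ as a subfield of $\R$. By the reciprocity law for Brauer groups, we have $\Br(R) = 0$.

\begin{prop}\label{prop:e8} Let $Y$ be a smooth projective $R$-scheme with geometrically connected fibres, such that $Y(K) \neq \emptyset$.
Assume that some $\beta \in \Br(Y)$ is non-zero at a point of $Y(\R)$. Then there is a smooth projective morphism $X \to Y$, whose geometric fibres are
connected orthogonal Grassmannians, such that $X$ has points over all completions of $K$ and $X(K) = \emptyset$.
\end{prop}

\begin{proof} Let $\CA$ be an Azumaya algebra in the class $\beta$, and $n$ its degree. The pairing $\Trd(xy)$ is a perfect symmetric bilinear form on $\CA$.
At a point $y \in Y(\R)$, its signature is $n$ if $\CA_y \simeq M_n(\R)$, and $-n$ if $\CA_y \simeq M_{n/2}(\mathbf{H})$. Give $\CO_Y^n$ the standard bilinear form, and
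consider the quadratic bundle
$$\mathcal{M} = E_8 \otimes (\CA \perp \CO_Y^n),$$
where $E_8$ is the positive definite non-degenerate quadratic form of rank $8$ over $\Z$. Then $\mathcal{M}$ is non-degenerate of rank $2m = 8(n^2+n)$. Its
signature at $y \in Y(\R)$ is $16n$ if $\beta(y) = 0$, and $0$ otherwise.

Let $X \to Y$ be the scheme of totally isotropic subbundles of $\mathcal{M}$ of rank $m - 1$. \'Etale locally on $Y$, the form $\mathcal{M}$ is split. So this
morphism is smooth and projective, with the stated fibres. The fibre above $y \in Y(\R)$ has a real point if and only if the signature is $0$ or $\pm 2$, that is, if and only
if $\beta(y) \neq 0$. In particular, $X(\R) \neq \emptyset$.

By properness, $Y(R) = Y(K)$ is non-empty. A non-degenerate form of rank $2m$ over a finite field has Witt index at least $m - 1$. So, by Hensel's lemma,
the fibre above an $R$-point has a point over every non-archimedean completion. There is nothing to check at the complex places.

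Finally, a point of $X(K)$ would map to some $y \in Y(R)$ such that $\beta(y)$ has non-zero image in $\Br(\R)$. This is impossible, since $\beta(y) \in \Br(R) = 0$.
\end{proof}

\section{\bf A web of quadrics with unit resultant}\label{sec:web}

We say that $r \in R$ is {\it admissible} if
\begin{equation}\label{eq:adm}
r(r^2-1)(r^4 - 3r^2 + 1) \in R^\times \quad\text{and}\quad r^4 - 3r^2 + 1 < 0.
\end{equation}
Fix such an element, and put $k = (r - r^{-1})^2$. Then $1 - k = -(r^4 - 3r^2 + 1)/r^2$. So $k$ and $1-k$ are units, and $0 < k < 1$.

All indices below lie in $\Z/4\Z$. Let $(a_0, a_1, a_2, a_3) = (1,1,1,k)$, and define
$$Q_i = x_i^2 - a_i x_{i+2}x_{i+3}, \qquad Q_t = t_0Q_0 + t_1Q_1 + t_2Q_2 + t_3Q_3.$$
We regard $Q = Q_t$ as a family of forms over $P = \PP^3_R$, with homogeneous coordinates $t_i$. Locally on $P$, it is well defined up to a unit.
Let $T \subset P$ be the torus $t_0t_1t_2t_3 \neq 0$. We let the group scheme $\mu_5$ act on $P$ by giving $t_i$ the weight $2^i \in \Z/5\Z$.

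\begin{lem}\label{lem:web} Over any algebraically closed field which is an $R$-algebra, we have the following:
\begin{enumerate}[(i)]
\item The forms $Q_i$ have no common zero in $\PP^3$.
\item If $t \neq 0$ and $Q_t$ is a product of two linear forms, then $t \in T$.
\item If $t \neq 0$, then the polar form of $Q_t$ has rank at least $2$.
\end{enumerate}
\end{lem}

\begin{proof} (i) At a common zero, $x_j = 0$ implies $x_{j+1} = 0$, because $x_{j+1}^2 = a_{j+1}x_{j+3}x_j$. So all the coordinates are non-zero.
Multiplying the four equations gives $k = 1$, whereas $1 - k$ is a unit.

(ii) Write $Q_t = \ell\ell'$, with $\ell = \sum \ell_ix_i$ and $\ell' = \sum \ell_i'x_i$, so that $t_i = \ell_i\ell_i'$. Suppose that some $t_j$ vanishes.
We will only use that the $a_i$ are non-zero, so we may assume that $j = 0$ and $\ell_0' = 0$. Comparing the terms which contain $x_0$, we get
$$\ell_0\ell' = -a_2t_2x_1 - a_1t_1x_3.$$
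If $\ell_0 = 0$, then $t_1 = t_2 = 0$. If $\ell_0 \neq 0$, we find in turn that $\ell_2' = 0$, $t_2 = 0$, $\ell_1' = 0$ and $t_1 = 0$. In both cases $Q_t = t_3Q_3$,
which is irreducible. This is a contradiction.

(iii) In every characteristic, a form whose polar form has rank at most $1$ is a square $\ell^2$. By (ii), all the $\ell_i$ would be non-zero.
The coefficient of $x_0x_2$ gives $2\ell_0\ell_2 = 0$, while that of $x_0x_1$ gives $2\ell_0\ell_1 = -t_2 \neq 0$. These are incompatible.
\end{proof}

By (iii), we have a closed subscheme $Z = Z(Q)$ of $P$. On $T$, the function $\tau = t_1/t_0$ has weight $1$, and the form
$$Q'(x) = \tau\, t_0^{-1}\, Q_t(\tau^2x_0, \tau^4x_1, \tau^8x_2, \tau^{16}x_3)$$
has $\mu_5$-invariant coefficients. Indeed, the coefficients of $x_i^2$ and $x_{i+2}x_{i+3}$ have weights $5\cdot 2^i$ and $25 \cdot 2^i$.
So $Q'$ is a form over the split torus $T' = T/\mu_5$. Put $Z' = Z(Q')$. By (ii), the inverse image of $Z'$ in $T$ is the whole of $Z$.

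\begin{lem}\label{lem:nodes} The scheme $Z'$ is finite flat of degree $2$ over $R$, and its generic fibre consists of two distinct $K$-points.
At every point of $Z_K$, the form $Q$ is a product of two linear forms defined over the residue field.
\end{lem}

\begin{proof} The scheme $Z$ is projective and contained in the affine scheme $T$, so it is finite over $R$. It is locally cut out by three equations, so it is flat.
In characteristic zero, the quaternary forms of rank at most $2$ make up a subvariety of $\PP^9$ of codimension $3$ and degree $10$, which is smooth
at the forms of rank $2$ (see~\cite{ht84}). Thus $Z$ has degree $10$. Since $Z \to Z'$ is a $\mu_5$-torsor, $Z'$ is finite flat of degree $2$.

We now write down the ten points of $Z_K$. Let $s = \pm r$, and $(\rho_0, \rho_1, \rho_2, \rho_3) = (s, 1, -s, -1)$. For $(\ell_i) \in \Gm^4/\Gm$, put $\ell_i' = \rho_i\ell_i$ and
$t_i = \rho_i\ell_i^2$. The monomials $x_ix_{i+2}$ do not occur in $\ell\ell'$, so $Q_t = \ell\ell'$ if and only if
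\begin{equation}\label{eq:nodes}
\frac{\ell_{j+2}^2}{\ell_j\ell_{j+1}} = \frac{\rho_j + \rho_{j+1}}{a_{j+2}\,\rho_j} \quad\text{for all } j.
\end{equation}
The product of the right hand sides is $(s^2-1)^2/(ks^2) = 1$. The left hand sides define a homomorphism from $\Gm^4/\Gm$ to the three-dimensional torus of
quadruples with product $1$. In terms of $u_j = \ell_{j+1}/\ell_j$, its kernel is given by $u_j = u_{j+1}^{-2}$ and $u_0u_1u_2u_3 = 1$. So the kernel
is $\mu_5$, embedded by $\zeta \mapsto (\zeta^{2^i})$. Hence the solutions of~\eqref{eq:nodes} form a $\mu_5$-torsor $S_s$ over $K$, and its image in $Z_K$ is a $\mu_5$-orbit.

The form $Q_t$ determines $\ell$ and $\ell'$ up to scalars and order. The ratio $\ell_0'\ell_1/(\ell_0\ell_1')$ is equal to $s$, and it becomes $s^{-1}$ when the order
is reversed. As $r$ is real and $r^2 \neq 1$, the four elements $\pm r^{\pm 1}$ are distinct. So $t$ determines both $s$ and the point of $S_s$. Therefore
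$S_r \sqcup S_{-r} \to Z_K$ is injective on geometric points. Both schemes have degree $10$, so this map is an isomorphism. The remaining assertions follow.
\end{proof}

\begin{lem}\label{lem:diff} Let $t$ be a geometric point of $P$. \'Etale locally near $t$, write a unit multiple of $Q$ as in~\eqref{eq:split}.
If $(0:0:X:Y)$ is a singular point of the quadric $Q_t = 0$, then
$$X^2\,dA + XY\,dB + Y^2\,dC \neq 0$$
in the cotangent space at $t$ of the geometric fibre of $P$.
\end{lem}

\begin{proof} The vector with constant coordinates $(0,0,X,Y)$ in the moving basis is a function $v(u)$ of the point $u$ of the fibre. Up to a unit,
$X^2A + XYB + Y^2C$ is the function $Q_u(v(u))$. It vanishes at $t$, and $v(t)$ lies in the kernel of the polar form of $Q_t$. So its differential at $t$ is that of
$Q_u(v(t)) = \sum u_iQ_i(v(t))$. By Lemma~\ref{lem:web}(i), this is a non-zero linear form in $u$.
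\end{proof}

\section{\bf A threefold with everywhere good reduction}\label{sec:threefold}

In this section, we prove the following theorem.

\begin{thm}\label{thm:main} Let $K$ be a number field with exactly one real place, and assume that $\CO_K$ contains an admissible element.
Then there is a smooth projective $\CO_K$-scheme, with rationally connected geometric generic fibre, which has points over all completions of $K$ but no $K$-point.
\end{thm}

Let $V$ be the hypersurface $z^2 + bz + c = 0$ in $\PP(1,1,1,1,2)_R$, where
\begin{align*}
b &= t_0t_2 - kt_1t_3,\\
c &= t_0^3t_1 + t_1^3t_2 + t_2^3t_3 + k^2t_3^3t_0 - 4t_0t_1t_2t_3.
\end{align*}
It is a finite flat double cover of $P$, and expanding the determinant gives
$$b^2 - 4c = \det Q_t.$$
The polynomials $b$ and $c$ are $\mu_5$-invariant. So $\mu_5$ acts on $V$, with $z$ of weight $0$. Let $Y_0 = V/\mu_5$, a projective $R$-scheme.

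\subsection{The smooth model}

\begin{prop}\label{prop:model} There is a smooth projective $R$-scheme $Y$, with a birational morphism $Y \to Y_0$ which is an isomorphism over $T' \setminus Z'$.
The threefold $Y_{\Kbar}$ is rationally connected, and $Y(K) \neq \emptyset$.
\end{prop}

\begin{proof} By Lemma~\ref{lem:cover}, the cover $V \to P$ is \'etale locally given by
\begin{equation}\label{eq:local}
z^2 + Bz + AC = 0.
\end{equation}
The same holds for $Y_0$ over $T'$, with $A, B, C$ attached to $Q'$. Indeed, over $T'$ the scheme $Y_0$ is the double cover with coordinate $z/(t_0t_2)$.
Its discriminant is $\det Q_t/(t_0t_2)^2$, which differs from $\det Q'$ by the square of the invariant unit $\tau^{32}t_2/t_0$.

\smallskip
{\it Step 1: $V$ is smooth over $R$ above $P \setminus Z$.} Where $B^2 - 4AC \neq 0$, the cover is \'etale. At any other geometric point of $P \setminus Z$,
we may change the variables $X, Y$ so that $A = B = 0$ and $C \neq 0$ at that point. Lemma~\ref{lem:diff} gives $dA \neq 0$, so~\eqref{eq:local} is smooth there.

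The weights of the $t_i$ are distinct, so $\mu_5$ acts freely on the complement in $P$ of the four coordinate sections $e_i$. Smoothness descends along a torsor.
It follows that $Y_0$ is smooth over $R$, except possibly above the $e_i$ and above $Z'$. These loci are disjoint, and we treat them separately.

\smallskip
{\it Step 2: the coordinate sections.} The reduced inverse image of $e_i$ in $V$ is the section $z = 0$. The equation of $V$ contains $t_i^3t_{i+1}$ with unit coefficient.
So $t_{i+2}/t_i$, $t_{i+3}/t_i$ and $z/t_i^2$ are \'etale coordinates along the whole section. Their weights are $2^i(3, 2, 3)$. Hence the formal completion of $Y_0$ along the image
of this section is that of a toric scheme $\mathbf{A}^3_R/\mu_5$ along the origin, and this toric scheme is smooth away from the origin.

Its cone has a smooth projective subdivision which leaves the proper faces unchanged~\cite[\S 11.1]{cls11}. As the cone is simplicial, the associated resolution is the blow-up of a
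monomial ideal whose zero set is the origin. This ideal defines an ideal sheaf on $Y_0$, trivial away from the section. Its blow-up is smooth over $R$ above the section,
since this can be checked on formal completions.

\smallskip
{\it Step 3: the nodes.} By Lemma~\ref{lem:nodes}, $Z'$ is the scheme-theoretic union of two distinct sections of $T'$. By~\eqref{eq:local}, they lift uniquely to
sections $\sigma_+$ and $\sigma_-$ of $Y_0$. We blow up $\sigma_+$, and then the strict transform of $\sigma_-$. It suffices to check smoothness above a closed point $p$ of $Z'$,
after replacing $R$ by its strict henselisation $R'$ at the prime below $p$.

If only one of the sections passes through $p$, then $A, B, C$ are \'etale coordinates on $T'$ at $p$. The form~\eqref{eq:local} is non-degenerate in the variables
$z, A, B, C$, so Lemma~\ref{lem:blowup}(i) applies.

Suppose that both sections pass through $p$. After a linear change over $R'$, there are \'etale coordinates $y_1, y_2, s$ on $T'$ in which they are $(0,0,0)$ and $(0,0,\delta)$,
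with $\delta \neq 0$ in the maximal ideal. The ideal of $Z'$ is generated by $y_1, y_2, s(s-\delta)$, and also by $A, B, C$. It has height $3$, so these two systems
of generators differ by an invertible matrix. Thus, with $y_3 = z$, the equation~\eqref{eq:local} reads
$$G(y, s(s-\delta)) = 0$$
for a non-degenerate form $G$. On the special fibre, $s(s-\delta)$ has zero differential at $p$. So the conic $G(y, 0) = 0$ is the intersection of
the quadric~\eqref{eq:local} with a plane $\lambda_1A + \lambda_2B + \lambda_3C = 0$, where
$$\lambda_1\,dA + \lambda_2\,dB + \lambda_3\,dC = 0 \quad\text{at } p.$$
Writing the quadric as $z(z+B) + AC = 0$, we see that the plane is tangent to it if and only if $\lambda_1\lambda_3 = \lambda_2^2$. This holds in every characteristic.
In that case, we would have $(\lambda_1,\lambda_2,\lambda_3) = (X^2, XY, Y^2)$ for some $(X,Y) \neq (0,0)$. Pulling the relation back to $T$ would then contradict
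Lemma~\ref{lem:diff}. So the conic is smooth, and Lemma~\ref{lem:blowup}(ii) applies.

\smallskip
Steps 2 and 3 give the scheme $Y$. The threefold $V_{\Kbar}$ is a double cover of $\PP^3$ branched along a quartic, and its singularities are ten ordinary double points.
So it is a Fano variety with terminal singularities, and its resolutions are rationally connected~\cite{zha06}. Hence $Y_{\Kbar}$ is rationally connected too.
Finally, $t = (1:0:1:0)$, $z = 0$ is a $K$-point of $V$ whose image in $Y_0$ avoids all the centres.
\end{proof}

\subsection{The Brauer class}

Let $L$ and $L'$ be the function fields of $V$ and $Y$, so that $[L:L'] = 5$. In $L$, the determinant of $Q$ is a non-zero square. We put
$$\alpha = \alpha(Q) \in \Br(L), \qquad \beta = \cores_{L/L'}(\alpha) \in \Br(L').$$

\begin{prop}\label{prop:class} The class $\beta$ lies in $\Br(Y)$, and it is non-zero at a point of $Y(\R)$.
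\end{prop}

\begin{proof} Let $v$ be a point of codimension one of $Y$, and $w$ a valuation of $L$ above it. Denote the completed valuation rings by $O_v$ and $O_w$.
Let $t \in P$ be the centre of $w$.

Suppose first that $v$ lies in the generic fibre. Then $t \in P_K$. Either $t \notin Z$, or $Q_t$ factors over the residue field of $t$, by Lemma~\ref{lem:nodes}.
Suppose next that $v$ lies in a special fibre. This fibre is smooth and connected, so $v$ is its generic point. It maps onto the corresponding fibre of $P/\mu_5$.
Hence $t$ is the generic point of a fibre of $P$, and $t \notin Z$. In all cases, Lemma~\ref{lem:unram} shows that the image of $\alpha$ lies in $\Br(O_w)$.

The image of $\beta$ in the completion of $L'$ at $v$ is the sum of the corestrictions of these local classes. Each $O_w$ is finite flat over $O_v$, so corestriction maps $\Br(O_w)$ into
$\Br(O_v)$~\cite[\S 3.8]{cs21}. Thus some central simple algebra in the class $\beta$ has a completion which contains an Azumaya $O_v$-order. Intersecting that order with the
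algebra gives an Azumaya $\CO_{Y,v}$-order. By Theorem~\ref{thm:brauer}(i), we conclude that $\beta \in \Br(Y)$.

Now take $t = (1:1:1:1)$. We have
$$2Q_t = (x_2 - x_3)^2 + (x_3 - x_0)^2 + (x_0 - x_1)^2 + k(x_1 - x_2)^2 + (1-k)(x_1^2 + x_2^2).$$
This form is positive definite, because $0 < k < 1$. In particular, its determinant is positive, so there is a point $x \in V(\R)$ above $t$.
Diagonalising $Q$ near $x$, we see that $\alpha(x)$ is the class of the Hamilton quaternions. Let $y \in Y(\R)$ be the image of $x$. Near $y$, the map $V_K \to Y_K$ is a
$\mu_5$-torsor, and its fibre at $y$ is $\Spec(\R \times \C \times \C)$. Corestriction commutes with base change, so $\beta(y) = \alpha(x) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}] By Propositions~\ref{prop:model} and~\ref{prop:class}, we can apply Proposition~\ref{prop:e8} to $Y$ and $\beta$.
This gives a smooth projective $R$-scheme $X$ with points over all completions and no $K$-point. The base and the fibres of $X_{\Kbar} \to Y_{\Kbar}$ are
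rationally connected. By Graber--Harris--Starr~\cite{ghs03}, so is $X_{\Kbar}$.
\end{proof}

\section{\bf The quintic field of discriminant $1609$}\label{sec:1609}

\subsection{The field} Let $f = x(x^2-1)(x^2-2) - 1 = x^5 - 3x^3 + 2x - 1$. This polynomial is irreducible, since its reduction $x^5 + x^3 + 1$ is irreducible over $\F_2$.
Its discriminant is the prime $1609$. Let $K = \Q(r)$, where $f(r) = 0$. This field is known for its many exceptional units; see Lenstra~\cite{len77}.

\begin{lem}\label{lem:1609} The field $K$ has exactly one real place, and $r$ is admissible. The groups $\pi_1(\Spec\CO_K)$, $\Pic(\CO_K)$ and $\Br(\CO_K)$ are trivial.
\end{lem}

\begin{proof} The absolute value of $x(x^2-1)(x^2-2)$ is at most $4/(3\sqrt{3})$ for $x^2 \le 1$, and at most $\sqrt{2}/4$ for $1 \le x^2 \le 2$. Both bounds are less than $1$.
The same function is negative for $x < -\sqrt{2}$, and increasing for $x > \sqrt{2}$. So $f$ has exactly one real root, and it is greater than $\sqrt{2}$.

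The relation $r(r^2-1)(r^2-2) = 1$ shows that $r$ and $r \pm 1$ are units. It can also be written as
$$r(r^4 - 3r^2 + 1) = 1 - r.$$
So $r^4 - 3r^2 + 1$ is a unit, and it is negative. This proves~\eqref{eq:adm}.

A non-trivial extension of $K$ unramified at all finite places would have degree at least $10$ over $\Q$, and root discriminant $1609^{1/5} < 4.4$.
By the unconditional Odlyzko bounds~\cite{odl90}, every field of degree at least $10$ has root discriminant greater than $6$. So $\Spec \CO_K$ is simply connected, and the class
number is one by class field theory. The Brauer group vanishes because there is only one real place.
\end{proof}

\subsection{The counterexample}

\begin{thm}\label{thm:1609} For the field $K$ above, there is a smooth projective $\CO_K$-scheme with rationally connected geometric generic fibre, which has points
over all completions of $K$ but no $K$-point.
\end{thm}

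\begin{proof} Combine Lemma~\ref{lem:1609} with Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\rm The obstruction is transcendental. Indeed, $\Pic(Y_{\Kbar})$ is free of finite rank, and the Galois action on it is unramified at all finite places, hence trivial.
So every class in the kernel of $\Br(Y_K) \to \Br(Y_{\Kbar})$ is constant. But $\beta$ vanishes on $Y(K)$, and does not vanish on $Y(\R)$.
\end{rem}

\section{\bf Fields of higher degree}\label{sec:family}

\begin{thm}\label{thm:family} Let $n \ge 17$ be odd. There are infinitely many fields of degree $n$ with exactly one real place whose ring of integers contains an
admissible element. The conclusion of Theorem~\ref{thm:main} holds for each of them.
\end{thm}

\begin{proof} Let $f$ be as in Section~\ref{sec:1609}, and $r_0$ its real root. We have $3/2 < r_0 < (1+\sqrt{5})/2$. For an integer $N > 0$, put
\begin{align*}
h &= x(x^2-1)(x^4 - 3x^2 + 1),\\
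g_N &= x^{n-14} + N(2x - 3),\\
f_N &= f + h^2g_N.
\end{align*}
Then $f_N$ is monic of degree $n$. The polynomials $f + h^2x^{n-14}$ and $h^2(2x-3)$ are coprime, since $f$ is prime to $h$ and $3/2$ is not an algebraic integer.
By Hilbert's irreducibility theorem, $f_N$ is therefore irreducible for infinitely many $N > 0$.

Let $N$ be large. For $x \le 5/4$, both $f$ and $g_N$ are negative, so $f_N < 0$. For $x \ge r_0$, we have $f \ge 0$ and $g_N > 0$, and $f$ and $h$ have no common zero, so $f_N > 0$.
On the interval $[5/4, r_0]$, the polynomial $h$ does not vanish, and $f_N/h^2 = f/h^2 + g_N$ is strictly increasing. So $f_N$ has exactly one real root $r_N$. It lies in
this interval, on which $x^4 - 3x^2 + 1 < 0$.

Since $f_N \equiv f \bmod h$, the resultants of $h$ with $f_N$ and with $f$ agree up to sign. By Lemma~\ref{lem:1609}, the latter is $\pm 1$. So $h(r_N)$ is a unit, and $r_N$ is
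admissible. Finally, by Siegel's theorem, a number field contains only finitely many units $u$ such that $u - 1$ is a unit. Hence the $r_N$ generate infinitely many distinct fields.
\end{proof}

\begin{rem}\rm Proposition~\ref{prop:e8} applies to $K = \Q$. To obtain a negative answer to Question~\ref{quest:hasse} over $\Z$, it would thus be enough to find a smooth projective
$\Z$-scheme with a section, and an Azumaya algebra on it which is non-split at a real point. We do not know whether such a scheme exists.
\end{rem}

\end{document}
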